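# A tracer particle in a dense Fermi gas: a short proof of free evolution with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeblick, Mitrouskas, Petrat and Pickl proved that a tracer particle coupled with strength one to a dense two-dimensional ideal Fermi gas evolves almost freely. We give a short, self-contained proof. It uses one Slater determinant as a trial state, one application of Duhamel's formula, and one elementary integral. The error at density $\rho$ is $O\big((1+|t|)\rho^{-1/4}\sqrt{\log\rho}\big)$. This improves the known bounds, and its dependence on $\rho$ is optimal.

## 1. Introduction

### The model

Let $\Lambda=(\mathbb R/L\mathbb Z)^2$. Fix a real $v\in C_0^\infty(\mathbb R^2)$, regarded for large $L$ as a function on $\Lambda$, and put $\hat v(q)=\int v(x)e^{-iq\cdot x}dx$. On $L^2(\Lambda)\otimes L^2(\Lambda^N)$ consider
$$
H=-\Delta_y+\sum_{i=1}^N\big(-\Delta_{x_i}+v(x_i-y)\big).
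$$
Let $e_p(x)=L^{-1}e^{ip\cdot x}$ for $p\in(2\pi/L)\mathbb Z^2$. Let $F$ consist of $N$ lattice points of smallest modulus, with ties broken arbitrarily. The initial state is
$$
\Psi_0=\varphi_0\otimes\Omega,\qquad \Omega=\bigwedge_{k\in F}e_k,\qquad \|\varphi_0\|=1,
$$
where $u_1\wedge\dots\wedge u_N=(N!)^{-1/2}\det(u_i(x_j))$. The function $\varphi_0$ may depend on $N$ and $L$.

Limits $L\to\infty$ are taken at fixed $\rho=N/L^2$. We put
$$
k_F=\sqrt{4\pi\rho},\qquad \delta=\rho^{-1/2}.
$$
The sum $\sum_{k,l}$ always runs over lattice points $k\in F$, $l\notin F$. Counting lattice points gives $\max_{k\in F}|k|\to k_F$. Hence, by dominated convergence,
$$
L^{-4}\sum_{k,l}f(k,l)\longrightarrow(2\pi)^{-4}\iint_{|k|\le k_F\le|l|}f(k,l)\,dk\,dl \tag{1}
$$
whenever $f$ is almost everywhere continuous and $O\big((1+|l-k|)^{-3}\big)$ on $\{|k|\le|l|\}$. In particular,
$$
E_{re}^L=L^{-4}\sum_{k,l}\frac{|\hat v(l-k)|^2}{l^2-k^2}\,\mathbf 1\big(|l|-|k|\ge\delta\big)
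$$
converges to a limit $E_{re}(\rho)$. The effective Hamiltonian of [1], and the error to be estimated, are
$$
H^{\rm mf}=-\Delta_y-\sum_{i=1}^N\Delta_{x_i}+\rho\hat v(0)-E_{re}(\rho),\qquad
\mathcal E_L(t)=\big\|e^{-itH}\Psi_0-e^{-itH^{\rm mf}}\Psi_0\big\|.
$$

### Known results

Jeblick, Mitrouskas, Petrat and Pickl [1, Theorem 1.1] proved that if $\|\nabla^4\varphi_0\|$ is uniformly bounded, then for small $\varepsilon>0$ and all $t>0$,
$$
\limsup_{L\to\infty}\mathcal E_L(t)\le C_\varepsilon(1+t)^{3/2}\rho^{-1/8+\varepsilon}. \tag{2}
$$
(They write $\lim$. Since $\varphi_0$ may vary with $L$, we write $\limsup$, as in [3].) Their proof uses a third-order Duhamel expansion, six classes of collision histories, and a multiscale decomposition near the Fermi surface. Two tracer particles were treated in [2].

The best bound and the simplest proof that I know of are due to Mitrouskas and Pickl [3, main theorem and Remark 1.4]. They obtain the error $C(1+|t|)\rho^{-1/4}(\log\rho)^3$ for $\varphi_0$ bounded in $H^1$. They assume a radial potential and filled momentum shells, and regularize the energy constant differently. Their result also covers several impurities, singular potentials, and three dimensions at weaker coupling, none of which is considered here. Their proof integrates by parts twice in time and then estimates the resulting terms, up to third order in $v$, by Wick's rule.

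### What is new

**Theorem 1.** *Suppose $\|\nabla\varphi_0\|\le A$. Put*
$$
K=4+3\|v\|_\infty+2A,\qquad B=\sup_q\,(1+q^2)^3|\hat v(q)|^2,\qquad \eta=\big(B\rho^{-1/2}\log(1+4\rho)\big)^{1/2}.
$$
*Then for all $\rho>0$ and $t\in\mathbb R$,*
$$
\limsup_{L\to\infty}\mathcal E_L(t)\le 8\,(2+K|t|)\,\eta .
$$

This contains (2), with the same $H^{\rm mf}$. Indeed, $\|\nabla\varphi_0\|\le\|\nabla^4\varphi_0\|^{1/4}$, and $\eta\le C\rho^{-1/8+\varepsilon}$ for all $\rho>0$ and $0\le\varepsilon\le3/8$.

The main contribution is the proof, given in full in Sections 2 and 3. It needs no iterated expansion, Wick calculus, oscillatory integral or multiscale decomposition. Section 4 is a supplement showing that the dependence on $\rho$, including the logarithm, cannot be improved.

The reason the proof is short is the following. First-order perturbation theory adds to $\Omega$ one particle–hole pair, with amplitude about $\rho^{-1/4}$. The potential can then create a second, unrelated pair, which costs a factor $\rho^{1/4}$. This is why [1, 3] have to continue the expansion. We instead correct each *orbital* to first order and then take the determinant. The unrelated pairs now cancel exactly (Lemma 3), and the further action of $v$ costs only its operator norm $\|v\|_\infty$.

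The ingredients have precedents. The parametrization of determinants is that of Thouless [4]. Lemma 3 is the familiar algebra behind the Riccati equation for an invariant subspace and the coupled-cluster equations with single excitations. The first-order amplitudes and the cutoff $\delta$ appear in [1]. The trial state has Born–Oppenheimer form, and determinants that move with the impurity are used as variational states in physics, for example in [5]. Hoang and Pickl [6] use almost-bosonic coherent states for a related problem, on a fixed three-dimensional torus and for short times.

## 2. Two facts about Slater determinants

On $L^2(\Lambda)$, let $h_0=-\Delta$, let $P$ be the orthogonal projection onto $\operatorname{span}\{e_k:k\in F\}$, and let $Q=1-P$. Write $X_{lk}=\langle e_l,Xe_k\rangle$. Let $\mathcal S$ be the Hilbert space of operators $s=QsP$, with the Hilbert–Schmidt norm
$$
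\|s\|_2^2=\sum_{k\in F}\|se_k\|^2=\sum_{k,l}|s_{lk}|^2 .
$$
Define
$$
\Phi(s)=\bigwedge_{k\in F}(e_k+se_k),\qquad s\in\mathcal S .
$$
This is a continuous polynomial map from $\mathcal S$ to $L^2(\Lambda^N)$, with $\Phi(0)=\Omega$. Near $0$, its derivatives are bounded independently of $N$.

**Lemma 2.** *If $s,a\in\mathcal S$ and $\|s\|_2\le1$, then*
$$
\|D\Phi(s)[a]\|\le8\|a\|_2,\qquad \|D^2\Phi(s)[a,a]\|\le16\|a\|_2^2,\qquad \|\Phi(s)-\Omega\|\le8\|s\|_2 .
$$

*Proof.* For any $b\in\mathcal S$, Hadamard's inequality for Gram determinants gives
$$
\|\Phi(b)\|^2\le\prod_{k\in F}\big(1+\|be_k\|^2\big)\le\exp\big(\|b\|_2^2\big).
$$
By homogeneity we may take $\|a\|_2=1$. The polynomial $z\mapsto\Phi(s+za)$ then has norm at most $\exp(2)<8$ on the complex unit disc. Cauchy's estimates at $z=0$ give the first two bounds. Integrating the first along the segment from $0$ to $s$ gives the third. ∎

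**Lemma 3.** *Let $h=h_0+w$ with $w$ bounded, and let $s\in\mathcal S$ have range in $H^2(\Lambda)$. Then*
$$
\sum_{i=1}^Nh_{x_i}\,\Phi(s)=\Big(\sum_{k\in F}h_{kk}+\operatorname{tr}(Pws)\Big)\Phi(s)+D\Phi(s)[r],
$$
*where $r\in\mathcal S$ is given by*
$$
r=\big([h_0,s]+QwP\big)+Qws-swP-sws. \tag{3}
$$

*Proof.* Put $u_k=(P+s)e_k$ and $r=(Q-s)h(P+s)$. Multiplying out gives (3), because $h_0$ commutes with $P$. From $1=(P+s)+(Q-s)$ we get
$$
hu_k=\sum_{j\in F}\langle e_j,hu_k\rangle\,u_j+re_k,\qquad k\in F .
$$
The operator $\sum_ih_{x_i}$ acts on $\bigwedge_ku_k$ by replacing one factor $u_k$ with $hu_k$ and summing over $k$. The terms with $j\ne k$ vanish by antisymmetry. The terms with $j=k$ multiply $\Phi(s)$ by
$$
\sum_{k\in F}\langle e_k,hu_k\rangle=\sum_{k\in F}h_{kk}+\operatorname{tr}(Pws).
$$
By the product rule, the terms containing $re_k$ add up to $D\Phi(s)[r]$. ∎

## 3. Proof of Theorem 1

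Fix $\rho$. Since $k_F>\sqrt\rho$, we may take $L$ so large that $|l|\ge\sqrt\rho=1/\delta$ for all $l\notin F$. All errors will be bounded in terms of one number $\sigma\ge0$, defined by
$$
\sigma^2=L^{-4}\sum_{k,l}\big(1+|l-k|^2\big)^2\,|\hat v(l-k)|^2\,m_{lk}^2,\qquad m_{lk}=\frac{2\delta}{\delta+|l|-|k|}.
$$

### Step 1. The orbitals

Let $v_y$ denote multiplication by $v(\cdot-y)$, so that
$$
(v_y)_{lk}=L^{-2}\hat v(l-k)e^{-i(l-k)\cdot y}.
$$
Define $s_y\in\mathcal S$ by setting, for $k\in F$ and $l\notin F$,
$$
(s_y)_{lk}=-\frac{(v_y)_{lk}}{l^2-k^2}\quad\text{if }|l|-|k|\ge\delta,\qquad (s_y)_{lk}=0\quad\text{otherwise}.
$$
Since $\hat v$ decays rapidly, $y\mapsto s_y$ is smooth, and $(s_ye_k)(x)$ is smooth in $(x,y)$. By construction,
$$
\operatorname{tr}(Pv_ys_y)=-E_{re}^L. \tag{4}
$$

There are two kinds of matrix entries.

- If $|l|-|k|\ge\delta$, then $l^2-k^2\ge(|l|-|k|)/\delta\ge1/m_{lk}$, and the entry of $[h_0,s_y]+Qv_yP$ is zero.
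- If $|l|-|k|<\delta$, then $m_{lk}\ge1$, and the entry of $[h_0,s_y]+Qv_yP$ is $(v_y)_{lk}$.

Thus the entries of both $s_y$ and $[h_0,s_y]+Qv_yP$ have modulus at most $m_{lk}|(v_y)_{lk}|$. The derivative $\partial_j=\partial/\partial y_j$ multiplies an entry by $-i(l-k)_j$. Therefore
$$
\max\Big\{\|s_y\|_2,\ \Big(\sum_{j=1}^2\|\partial_js_y\|_2^2\Big)^{1/2},\ \|\Delta_ys_y\|_2,\ \big\|[h_0,s_y]+Qv_yP\big\|_2\Big\}\le\sigma. \tag{5}
$$

### Step 2. The dynamics

Put $\varphi_t=e^{it\Delta}\varphi_0$ and $E=\sum_{k\in F}k^2+\rho\hat v(0)-E_{re}^L$. We claim that
$$
\big\|e^{-itH}\Psi_0-e^{-itE}\varphi_t\otimes\Omega\big\|\le8(2+K|t|)\,\sigma. \tag{6}
$$
The left side is at most $2$, so we may assume $\sigma\le1$. By density in $H^1$, we may also assume that $\varphi_0$ is smooth.

Let $G(y)=\Phi(s_y)\in L^2(\Lambda^N)$. Lemma 3 with $w=v_y$, together with (4), gives
$$
\sum_{i=1}^N\big(-\Delta_{x_i}+v(x_i-y)\big)G(y)=E\,G(y)+D\Phi(s_y)[r_y].
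$$
The last three terms of (3) each have Hilbert–Schmidt norm at most $\|v\|_\infty\sigma$. Hence, by (5),
$$
\|r_y\|_2\le(1+3\|v\|_\infty)\sigma.
$$
By the chain rule,
$$
\partial_jG=D\Phi(s_y)[\partial_js_y],\qquad
\Delta_yG=D\Phi(s_y)[\Delta_ys_y]+\sum_{j=1}^2D^2\Phi(s_y)[\partial_js_y,\partial_js_y].
$$
So Lemma 2 and (5) give, for every $y$,
$$
\|G-\Omega\|\le8\sigma,\quad\|\nabla_yG\|\le8\sigma,\quad\|\Delta_yG\|\le24\sigma,\quad\|D\Phi(s_y)[r_y]\|\le8(1+3\|v\|_\infty)\sigma. \tag{7}
$$

The trial state is the smooth function
$$
\Xi_t(y,\cdot)=e^{-itE}\varphi_t(y)\,G(y).
$$
Since $i\partial_t\varphi_t=-\Delta\varphi_t$,
$$
(H-i\partial_t)\Xi_t=e^{-itE}\Big(\varphi_t\,D\Phi(s_y)[r_y]-2\nabla\varphi_t\cdot\nabla_yG-\varphi_t\,\Delta_yG\Big). \tag{8}
$$
We have $\|\varphi_t\|=1$ and $\|\nabla\varphi_t\|\le A$. By (7), the norm of (8) is therefore at most
$$
8(1+3\|v\|_\infty)\sigma+16A\sigma+24\sigma=8K\sigma .
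$$
Integrating $\frac d{dt}\big(e^{itH}\Xi_t\big)=ie^{itH}(H-i\partial_t)\Xi_t$ yields
$$
\|e^{-itH}\Xi_0-\Xi_t\|\le8K\sigma|t| .
$$
By the first bound in (7), replacing $\Xi_0$ with $\Psi_0$ and $\Xi_t$ with $e^{-itE}\varphi_t\otimes\Omega$ costs at most $8\sigma$ each. This proves (6).

### Step 3. The integral

We apply (1) to $\sigma^2$. For fixed $k$, write $l$ in polar coordinates, with $b=|l|$ and with the angle $\theta\in[-\pi,\pi]$ measured from the direction of $k$.

The distance from $l$ to the ray through $k$ is $b\sin|\theta|$ if $|\theta|\le\pi/2$, and $b$ otherwise. In both cases $|l-k|\ge b|\theta|/\pi$. Hence
$$
\int_{-\pi}^{\pi}\big(1+|l-k|^2\big)^2|\hat v(l-k)|^2\,b\,d\theta\le\int_{\mathbb R}\frac{B\,b\,d\theta}{1+(b\theta/\pi)^2}=\pi^2B .
$$
Writing $a=|k|$, we obtain
$$
\lim_{L\to\infty}\sigma^2\le\frac{\pi^2B}{(2\pi)^4}\int_0^{k_F}2\pi a\,da\int_{k_F}^\infty\frac{4\delta^2\,db}{(\delta+b-a)^2}
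\le\frac{B\delta^2k_F}{2\pi}\log\Big(1+\frac{k_F}\delta\Big)\le\eta^2. \tag{9}
$$
The last inequality uses $\delta^2k_F=\sqrt{4\pi}\,\rho^{-1/2}$ and $k_F/\delta=\sqrt{4\pi}\,\rho\le4\rho$.

Finally,
$$
\big\|e^{-itH^{\rm mf}}\Psi_0-e^{-itE}\varphi_t\otimes\Omega\big\|\le|t|\,\big|E_{re}^L-E_{re}(\rho)\big|\longrightarrow0\qquad(L\to\infty).
$$
Together with (6) and (9), this proves Theorem 1, and hence (2). ∎

## 4. Supplement: the rate is optimal

**Proposition 4.** *Let $v\ne0$ and $\|\nabla\varphi_0\|\le A$. There are $c,t_0>0$, depending only on $v$ and $A$, such that for each $t\in(0,t_0]$ and all sufficiently large $\rho$ (depending on $t$),*
$$
\liminf_{L\to\infty}\mathcal E_L(t)\ge c\,\rho^{-1/4}\sqrt{\log\rho}.
$$

*Proof.* By (9), we may take $\rho$ and then $L$ so large that $2\sigma\le1$. We repeat Step 2 with a trial state that starts exactly at $\Psi_0$. With $\omega=l^2-k^2$, define
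$$
(s_{y,t})_{lk}=(1-e^{-i\omega t})(s_y)_{lk},\qquad\gamma(t)=\sum_{k,l}(1-e^{-i\omega t})\,|(s_y)_{lk}|^2 .
$$
Neither $\gamma(t)$ nor $\|s_{y,t}\|_2$ depends on $y$, and $0\le\operatorname{Re}\gamma\le2\sigma^2\le\frac12$. Direct computation gives
$$
[h_0,s_{y,t}]-i\partial_ts_{y,t}=[h_0,s_y],\qquad\operatorname{tr}(Pv_ys_{y,t})=-E_{re}^L-i\gamma'(t).
$$

Let $\widetilde\Xi_t=e^{-itE-\gamma(t)}\varphi_t(y)\Phi(s_{y,t})$, so that $\widetilde\Xi_0=\Psi_0$. By Lemma 3, identity (8) holds for $\widetilde\Xi_t$, with prefactor $e^{-itE-\gamma(t)}$, with $G=\Phi(s_{y,t})$, and with $r_y$ replaced by
$$
\big([h_0,s_y]+Qv_yP\big)+Qv_ys_{y,t}-s_{y,t}v_yP-s_{y,t}v_ys_{y,t}.
$$
The bounds (7) hold with $2\sigma$ in place of $\sigma$. Hence
$$
\|e^{-itH}\Psi_0-\widetilde\Xi_t\|\le16K\sigma t.
$$

The determinants obtained from $\Omega$ by replacing one $e_k$ with one $e_l$ are orthonormal and orthogonal to $\Omega$. The coefficients of $\Phi(s)$ along them are the entries $s_{lk}$. Bessel's inequality therefore gives
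$$
\mathcal E_L(t)\ge e^{-1/2}\|s_{y,t}\|_2-16K\sigma t. \tag{10}
$$

It remains to bound $\lim_{L\to\infty}\|s_{y,t}\|_2^2$ from below, using (1). Choose a closed disc $U$, not containing $0$, on which $\hat v$ has no zero. For $q=l-k\in U$, let $k_1$ and $k_2$ be the components of $k$ parallel and perpendicular to $q$. Then $\omega=2|q|k_1+q^2$. We use $\omega$ as a variable in place of $k_1$ and keep only the range $11\le\omega\le\sqrt{k_F}$, where $|k_1|\le C\sqrt{k_F}$.

The conditions $|k|\le k_F\le|l|$ become
$$
k_F^2-k_1^2-\omega\le k_2^2\le k_F^2-k_1^2 .
$$
For large $\rho$ the left side is positive, so these $k_2$ form a set of length at least $\omega/k_F$. The cutoff in $s_y$ removes none of them, because $|l|-|k|\ge11/(3k_F)>\delta$. Consequently,
$$
\lim_{L\to\infty}\|s_{y,t}\|_2^2\ge\frac{c_1}{k_F}\int_{11}^{\sqrt{k_F}}\frac{2-2\cos\omega t}{\omega}\,d\omega\ge\frac{c_1}{k_F}\big(\log k_F-C_t\big),
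$$
where $c_1>0$ depends only on $v$, and $C_t$ only on $t$.

By (9) and (10), for large $\rho$ we get
$$
\liminf_{L\to\infty}\mathcal E_L(t)\ge(c_2-16Kt)\,\eta,
$$
with $c_2>0$ depending only on $v$. Taking $t_0=c_2/(32K)$ finishes the proof. ∎

No optimality is claimed for the linear growth in $t$ in Theorem 1.
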